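\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\p}{\partial}
\newcommand{\lb}[2]{[{#1}\,{}_{\lambda}\,{#2}]}

\title{\bf Freely generated vertex operator algebras and Drinfeld-Sokolov reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every central charge, we construct simple self-contragredient vertex operator algebras that are freely generated by the conformal vector and finitely many primary fields, and whose graded dimension is not that of any quantum Drinfeld-Sokolov reduction. Hence these reductions do not exhaust the simple freely generated vertex operator algebras, even if non-reductive Lie superalgebras and limits are allowed.
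\end{abstract}

\section{Introduction}

The problem of classifying vertex operator algebras freely generated by finitely many fields goes back to Zamolodchikov's discovery of the $W_3$-algebra \cite{Z}. The main source of examples is quantum Drinfeld-Sokolov reduction \cite{FF1}, \cite{KRW}, \cite{KW}, which produces such an algebra from a Lie superalgebra with an invariant form, an $\sll$-triple and a level. Whether this source is complete is an old problem. Bowcock and Watts \cite{BW} showed that a $W$-algebra with a suitable classical limit determines a Lie algebra with an $\sll$-triple, which accounts for the weights of its generators. The classical completeness problem was studied in \cite{FORT}. De Boer, Feh\'er and Honecker \cite{dBFH} found $W$-algebras that exist for generic central charge and are not reductions, but these are not freely generated. De Sole and Kac \cite{DK1} identified freely generated vertex algebras with non-linear Lie conformal algebras, with a view to classifying the simple ones. See \cite{BS} for a survey of the early work.

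Without assuming a classical limit, the problem has to be posed with some care. One must admit non-reductive Lie algebras, in order to account for the algebra $W(2,2)$ studied in \cite{ZD}. One must also admit limits, in order to account for the Heisenberg-Virasoro algebra of level zero studied in \cite{B}. The question is then the following: Is every simple vertex operator algebra of CFT type that is freely generated by finitely many fields a Drinfeld-Sokolov reduction, or a limit of such reductions, up to free fields?

We prove that the answer is no. For every $c\in\C$ and all integers $h_1,\dots,h_m\ge 2$, we construct a simple self-contragredient vertex operator algebra of central charge $c$ with free generators of weights $1,1,1,2,h_1,\dots,h_m$. We also construct a simple one with free generators of weights $1,2,h_1,\dots,h_m$. Already for $m=1$ and $h_1=5$ or $h_1\ge 7$, no reduction has the graded dimension of either algebra. The precise statements are Theorem \ref{main} and Corollary \ref{limit}. Our examples have nonzero weight one subspaces, and we do not decide the restricted question for algebras without fields of weight one.

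The idea is as follows. The operator product of a primary field with itself can be made conformally covariant by means of a projective connection. The conformal vector is such a connection, but it acts on the primary field, and the Jacobi identity then severely restricts the weight. We use instead the Sugawara vector of an affine vertex algebra at the critical level. It commutes with the currents and with the new field, so that no restriction arises. It is composite, so that no generator is added. Finally, it pairs nontrivially with the conformal vector, and this makes the whole algebra simple. The interpretation of the critical Sugawara vector as a projective connection is well known (see \cite{FF2} and \cite{F}), and so are the covariant differential operators that we need (see \cite{Bo} and \cite{DIZ}). The triangularity argument by which we prove simplicity is of the kind used for Verma modules in \cite{B} and \cite{ZD}.

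Section 2 contains conventions and two elementary lemmas. In Section 3 we describe two algebras that contain a composite projective connection. In Section 4 we adjoin primary fields to them and prove free generation. Simplicity is proved in Section 5. In Section 6 we determine which weights can come from a reduction and deduce the main theorem.

\section{Freely generated vertex operator algebras}

We work over $\C$ and follow the conventions of \cite{K}. In particular, $\p$ is the translation operator and $\lb{a}{b}=\sum_{j\ge 0}\frac{\lambda^j}{j!}a_{(j)}b$. For $a$ homogeneous of weight $\Delta$ we put $a_r=a_{(r+\Delta-1)}$, so that $a_r$ lowers weights by $r$. We shall use the formulas
\begin{gather}
\lb{a}{\p b}=(\p+\lambda)\lb{a}{b},\qquad \lb{b}{a}=-[a\,{}_{-\lambda-\p}\,b],\label{sesq}\\
\lb{a}{:\!bb'\!:}=\;:\!\lb{a}{b}b'\!:+:\!b\lb{a}{b'}\!:+\int_0^\lambda[\lb{a}{b}\,{}_\mu\, b']\,d\mu,\label{wick}\\
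[a_r,b_s]=\sum_{j\ge 0}\binom{r+\Delta-1}{j}(a_{(j)}b)_{r+s}.\label{comm}
\end{gather}
A vertex operator algebra $V$ is of \emph{CFT type} if $V_0=\C\one$ and $V_n=0$ for $n<0$.

\begin{defn}
A graded vertex algebra is \emph{freely generated of type} $(\Delta_1,\dots,\Delta_l)$ if it has elements $a^1,\dots,a^l$ of weights $\Delta_1,\dots,\Delta_l$ such that the ordered monomials in the operators $a^i_{-s}$, $s\in\Delta_i+\mathbb{N}$, applied to $\one$, form a basis.
\end{defn}

If the generators are even and the $\Delta_i$ are positive integers, the graded dimension is
\begin{equation}\label{char}
\prod_{i=1}^{l}\prod_{s\ge\Delta_i}(1-q^s)^{-1}.
\end{equation}
The exponent of $(1-q^s)^{-1}$ is the number of $i$ with $\Delta_i\le s$. Thus the graded dimension determines the type. For a superalgebra, the graded dimension is understood to record the even and odd parts separately.

\begin{defn}
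A \emph{Drinfeld-Sokolov datum} consists of a finite-dimensional Lie superalgebra $\g$, a nondegenerate even supersymmetric invariant bilinear form on $\g$, and a homomorphism from $\sll$ to the even part of $\g$. Decompose $\g$ into irreducible $\sll$-modules, each of them even or odd. The \emph{type} of the datum is the list that contains the number $j+1$ once for each summand of dimension $2j+1$.
\end{defn}

At any level, the reduction of a datum has one free generator of weight $j+1$ for each summand of dimension $2j+1$, of the same parity as the summand; see \cite{KW} and \cite{DK2}. This is the only property of reductions that we use. These references are mainly concerned with simple $\g$. To make our theorem as strong as possible, we call any graded vertex superalgebra with such free generators a \emph{Drinfeld-Sokolov reduction} of the datum, for arbitrary $\g$.

An element $z$ of a vertex algebra $N$ is \emph{central} if $\lb{z}{a}=0$ for all $a\in N$.

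\begin{lemma}\label{central}
Let $N$ be a graded vertex algebra and $z\in N$ a central element of positive integral weight. Then the modes of $z$ commute with all modes of elements of $N$, and $z_r$ vanishes on $N$ for $r\ge 0$.
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{comm}). For $r\ge0$ we have $z_r=z_{(j)}$ with $j\ge 0$, which gives the second.
\end{proof}

\begin{lemma}\label{tri}
Let $A$ be a vector space and $P=\C[y_s\mid s\ge s_0]\otimes A$. For $r\ge s_0$ let
$$D_r=\sum_{s\ge s_0}\theta_{r,s}\circ\frac{\p}{\p y_s},$$
where the $\theta_{r,s}$ are linear operators on $P$. Assume that $\theta_{r,s}=0$ for $s<r$ and that $\theta_{r,r}$ is a nonzero scalar. If $f\in P$ satisfies $D_rf=0$ for all $r$, then $f\in 1\otimes A$.
\end{lemma}

\begin{proof}
Otherwise let $r$ be the largest index with $\p f/\p y_r\ne 0$. Then $D_rf=\theta_{r,r}\,\p f/\p y_r\neq 0$.
\end{proof}

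\section{Projective connections from fields of weight one}

Fix $c_0\in\C$. In this section we consider a vertex operator algebra $B$ with conformal vector $L$ of central charge $c_0$, together with a vertex subalgebra $K$. We treat two cases in parallel.

\medskip
\noindent\emph{Case I.} The algebra $B$ is the universal vertex algebra generated by $L$ and the elements $x\in\sll$, with
$$\lb{L}{x}=(\p+\lambda)x,\qquad \lb{x}{y}=[x,y]-2\lambda\,\mathrm{tr}(xy)\one .$$
The subalgebra $K$ is generated by $\sll$. It is the universal affine vertex algebra of $\sll$ at the critical level $-2$.

\medskip
\noindent\emph{Case II.} The algebra $B$ is the universal vertex algebra generated by $L$ and an element $v$, with
$$\lb{L}{v}=(\p+\lambda)v+\tfrac12\lambda^2\one,\qquad \lb{v}{v}=0.$$
The subalgebra $K$ is the commutative vertex algebra $\C[v,\p v,\dots]$.

\medskip
These are the vacuum modules of the semidirect product of the Virasoro algebra with $\widehat{\mathfrak{sl}}_2$ and of the twisted Heisenberg-Virasoro algebra, respectively. By the Poincar\'e-Birkhoff-Witt theorem, $K$ is freely generated of type $(1,1,1)$ or $(1)$, and
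\begin{equation}\label{pbw}
B=\bigoplus_{d\ge 0}\ \bigoplus_{s_1\ge\cdots\ge s_d\ge 2}L_{-s_1}\cdots L_{-s_d}K,
\end{equation}
where each monomial acts injectively on $K$.

Let $Z$ be the center of $K$. Let $\{x^i\}$ and $\{x_i\}$ be bases of $\sll$ that are dual for the trace form. We define
$$u=-\frac12\sum_{i=1}^3 :\!x^ix_i\!:\quad\text{in Case I},\qquad u=\p v-v^2\quad\text{in Case II}.$$
In Case I, the center $Z$ is the polynomial algebra $\C[u,\p u,\p^2u,\dots]$; see \cite{FF2} and \cite{F}. In Case II we have $Z=K$. So in both cases $u$ is an element of $Z$ of weight $2$.

\begin{lemma}\label{proj}
In both cases,
\begin{equation}\label{Lu}
\lb{L}{u}=(\p+2\lambda)u+\tfrac12\lambda^3\one .
\end{equation}
\end{lemma}

\begin{proof}
In Case I, for $x,y\in\sll$ we have
$$L_1x_{-1}y_{-1}\one=[x,y],\qquad L_2x_{-1}y_{-1}\one=x_1y_{-1}\one=-2\,\mathrm{tr}(xy)\one.$$
Summing over the dual bases gives $L_1u=0$ and $L_2u=3\cdot\one$, which is (\ref{Lu}). In Case II, (\ref{sesq}) and (\ref{wick}) give
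$$\lb{L}{\p v}=(\p+2\lambda)\p v+\lambda^2v+\tfrac12\lambda^3\one,\qquad \lb{L}{v^2}=(\p+2\lambda)v^2+\lambda^2v,$$
and we subtract.
\end{proof}

\begin{lemma}\label{sing}
In Case I, a homogeneous element of $K$ that is annihilated by $x_r$ for all $x\in\sll$ and all $r>0$ lies in $Z$.
\end{lemma}

\begin{proof}
The elements of a given weight with this property form a finite-dimensional $\sll$-module under the zero modes. On this module $-2u_0$ acts as the Casimir operator. But $u_0=0$ on $K$ by Lemma \ref{central}, so the module is trivial. Its elements are therefore annihilated by $x_r$ for all $r\ge 0$, and hence are central.
\end{proof}

\section{Vertex operator algebras from covariant differential operators}

For an integer $h\ge 2$, let $S_h$ be the $\beta\gamma$-system with
$$\lb{\beta}{\gamma}=\one,\qquad \lb{\beta}{\beta}=\lb{\gamma}{\gamma}=0.$$
We give it the standard conformal vector $L^{h}$, of central charge $12h^2-12h+2$, for which $\beta$ and $\gamma$ are primary of weights $h$ and $1-h$.

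Fix integers $h_1,\dots,h_m\ge 2$ and $c\in\C$, and take
$$c_0=c-\sum_{i=1}^m(12h_i^2-12h_i+2).$$
Put
$$S=S_{h_1}\otimes\cdots\otimes S_{h_m},\qquad E=B\otimes S,\qquad \omega=L+L^{h_1}+\cdots+L^{h_m}.$$
Then $E$ is a $\mathbb{Z}$-graded vertex algebra with conformal vector $\omega$ of central charge $c$. We write $T_r$ for the modes $\omega_r$. Note that $\lb{\omega}{a}=\lb{L}{a}$ for $a\in K$.

We first work with one factor $S_h$ of $S$. Put $n=2h-1$. The subalgebra $C$ of $E$ generated by $Z$ and $\gamma$ is commutative. The brackets of $\omega$ with the generators of $C$ lie in $C[\lambda]$. Hence the integral term in (\ref{wick}) vanishes, and $\lb{\omega}{\cdot}$ is a derivation from $C$ to $C[\lambda]$. Define $w_k\in C$ for $-1\le k\le n$ by
$$w_{-1}=0,\qquad w_0=\gamma,\qquad w_{k+1}=\p w_k+k(n-k)\,u\,w_{k-1}.$$
Thus $w_n$ is the result of applying to $\gamma$ the operator of Bol \cite{Bo} of order $n$ attached to $\p^2+u$. We include a proof of its covariance.

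\begin{lemma}\label{bol}
The element $w_n$ is primary of weight $h$.
\end{lemma}

\begin{proof}
Put $\Delta_k=1-h+k$ and $b_k=k(n-k)$. We prove by induction that
\begin{equation}\label{cov}
\lb{\omega}{w_k}=(\p+\Delta_k\lambda)w_k-\tfrac12b_k\lambda^2w_{k-1}
\end{equation}
for $0\le k\le n$. This is clear for $k=0$. Assume it for all indices up to $k$. By (\ref{sesq}) and (\ref{Lu}),
\begin{align*}
\lb{\omega}{\p w_k}&=(\p+\Delta_{k+1}\lambda)\p w_k+\Delta_k\lambda^2w_k-\tfrac12b_k\lambda^2\p w_{k-1}-\tfrac12b_k\lambda^3w_{k-1},\\
\lb{\omega}{uw_{k-1}}&=(\p+\Delta_{k+1}\lambda)(uw_{k-1})+\tfrac12\lambda^3w_{k-1}-\tfrac12b_{k-1}\lambda^2uw_{k-2},
\end{align*}
where the second line is not needed for $k=0$. Add $b_k$ times the second line to the first. The terms in $\lambda^3$ cancel, and the coefficient of $\lambda^2$ is
$$\Delta_kw_k-\tfrac12b_k(\p w_{k-1}+b_{k-1}uw_{k-2})=(\Delta_k-\tfrac12b_k)w_k.$$
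Since $2\Delta_k=2k+1-n=b_k-b_{k+1}$, this equals $-\frac12b_{k+1}w_k$. This proves (\ref{cov}). Finally, $b_n=0$ and $\Delta_n=h$.
\end{proof}

We now define
$$W=\beta+\tfrac12w_n\in E.$$

\begin{prop}\label{ope}
The element $W$ is primary of weight $h$ and satisfies $\lb{a}{W}=0$ for $a\in K$. Moreover,
\begin{equation}\label{WW}
\lb{W}{W}=\lambda^n\one+\sum_{j=0}^{n-1}\lambda^jz^j,
\end{equation}
where $z^j\in Z$ is homogeneous of weight $n-j$.
\end{prop}

\begin{proof}
By the recursion, $w_n=\sum_{j=0}^np^j\,\p^j\gamma$, where $p^j\in Z$ has weight $n-j$ and $p^n=\one$. The first two assertions follow from Lemma \ref{bol} and from the fact that $Z$ is central in $K$. We have $\lb{\beta}{\beta}=\lb{w_n}{w_n}=0$ and $\lb{\beta}{w_n}=\sum_j\lambda^jp^j$. By skew-symmetry,
$$\lb{W}{W}=\frac12\sum_{j=0}^n\bigl(\lambda^j-(-\lambda-\p)^j\bigr)p^j.$$
As $n$ is odd, the term with $j=n$ is $\lambda^n\one$. The other terms have the form stated.
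\end{proof}

For example, when $h=2$ we have $w_3=\p^3\gamma+4u\,\p\gamma+2(\p u)\gamma$ and $\lb{W}{W}=\lambda^3\one+4\lambda u+2\p u$. The conformal vector does not occur in (\ref{WW}) for any $h$.

Let $W^i$ be the element obtained in this way from the factor $S_{h_i}$. Then $\lb{W^i}{W^j}=0$ for $i\ne j$.

\begin{defn}
We denote by $N$ the vertex subalgebra of $E$ generated by $K$ and $W^1,\dots,W^m$, and by $V$ the vertex subalgebra generated by $N$ and $\omega$. To show the case and the parameters we write $V=V^{\rm I}_c(h_1,\dots,h_m)$ or $V=V^{\rm II}_c(h_1,\dots,h_m)$.
\end{defn}

The elements of $Z$ are central in $N$. By (\ref{comm}) and (\ref{WW}), for $W=W^i$ and $h=h_i$ we have
\begin{equation}\label{WWmodes}
[W_r,W_{-s}]=n!\binom{r+h-1}{n}\delta_{r,s}+\sum_{j=0}^{n-1}j!\binom{r+h-1}{j}(z^j)_{r-s}.
\end{equation}

For $d\ge0$, let $N^d$ be the span of the vectors obtained from elements of $K$ by applying at most $d$ operators $W^i_{-s}$ with $s\ge h_i$. Let $V^d$ be the span of the vectors obtained from elements of $N$ by applying at most $d$ operators $T_{-s}$ with $s\ge 2$. We put $N^{-1}=V^{-1}=0$.

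\begin{prop}\label{free}
We have $N=\bigcup_dN^d$ and $V=\bigcup_dV^d$. The modes of elements of $K$ preserve each $N^d$, and the modes of elements of $N$ preserve each $V^d$. Sending $y^i_s$ to $W^i_{-s}$ and $t_s$ to $T_{-s}$ gives linear isomorphisms
$$\C[y^i_s\mid 1\le i\le m,\ s\ge h_i]\otimes K\cong\mathrm{gr}\,N,\qquad \C[t_s\mid s\ge 2]\otimes N\cong\mathrm{gr}\,V.$$
In particular, $V$ is a vertex operator algebra of CFT type and of central charge $c$. It is freely generated of type $(1,1,1,2,h_1,\dots,h_m)$ in Case I and of type $(1,2,h_1,\dots,h_m)$ in Case II.
\end{prop}

\begin{proof}
The modes of elements of $K$ commute with those of the $W^i$, so they preserve $N^d$. We have $W^i_rK=0$ for $r>-h_i$. By (\ref{WWmodes}), the commutator of two modes of $W^i$ is a linear combination of modes of elements of $Z$. Hence $\bigcup_dN^d$ is stable under all modes of the generators of $N$, and so it equals $N$. It also follows that the operators $W^i_{-s}$ commute on $\mathrm{gr}\,N$, so that the first map is well defined and surjective.

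To see that it is injective, note that $N\subset K\otimes S$ and that $S$ is a polynomial algebra in the creation modes of the fields $\beta$ and $\gamma$. Filter $K\otimes S$ by the total degree in the modes of the fields $\beta$. A mode of $w_n$ is a sum of products of modes of elements of $Z$ and modes of $\gamma$, so it does not raise this degree. Therefore a monomial of degree $d$ in the $W^i_{-s}$, applied to $a\in K$, equals the tensor product of $a$ with the corresponding monomial in the modes of the fields $\beta$, plus terms of degree less than $d$. This proves injectivity.

For each generator $a$ of $N$ we have $\lb{\omega}{a}\in N[\lambda]$. Together with (\ref{comm}) and $T_r\one=0$ for $r\ge-1$, this gives $T_rN\subset N$ for $r\ge -1$. By (\ref{comm}) again, the commutator of any $T_r$ with a mode of an element of $N$ is a linear combination of modes of elements of $N$. So the modes of elements of $N$ preserve $V^d$. By the Poincar\'e-Birkhoff-Witt theorem for the Virasoro algebra, $\bigcup_dV^d$ is stable under all $T_r$ and is spanned by ordered monomials. Hence it equals $V$, and the second map is well defined and surjective.

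Finally, filter $E=B\otimes S$ by the degree in the $L_{-s}$, using (\ref{pbw}). The operator $T_{-s}-L_{-s}$ acts only on $S$. Hence, for $a\in N\subset K\otimes S$,
$$T_{-s_1}\cdots T_{-s_d}a=L_{-s_1}\cdots L_{-s_d}a+(\text{terms of degree less than }d).$$
Injectivity of the second map now follows from (\ref{pbw}). The last assertions follow from the two isomorphisms and from the free generation of $K$.
\end{proof}

\section{Simplicity}

We keep the notation of the preceding section. The following proposition holds in both cases and for all values of the parameters.

\begin{prop}\label{simple}
Let $f\in V$ be homogeneous, and assume that $a_rf=0$ for all homogeneous $a\in V$ and all $r>0$. Then $f\in\C\one$. Consequently, $V$ is simple.
\end{prop}

\begin{proof}
We show successively that $f$ lies in $N$, in $K$, in $Z$ and in $\C\one$.

By (\ref{comm}) and (\ref{Lu}),
\begin{equation}\label{uT}
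[u_r,T_{-s}]=[T_r,u_{-s}]=(r+s)u_{r-s}+\tfrac12(r^3-r)\delta_{r,s}.
\end{equation}
Let $r\ge 2$. By Lemma \ref{central}, $u_r$ vanishes on $N$. Thus $u_r$ maps $V^d$ to $V^{d-1}$. The induced operator on $\mathrm{gr}\,V=\C[t_s]\otimes N$ is
$$\sum_{s\ge 2}\Bigl((r+s)u_{r-s}+\tfrac12(r^3-r)\delta_{r,s}\Bigr)\frac{\p}{\p t_s},$$
where $u_{r-s}$ acts on the factor $N$. Since $u_{r-s}$ vanishes on $N$ for $s\le r$, these operators satisfy the hypotheses of Lemma \ref{tri}. If $f$ were in $V^d\setminus V^{d-1}$ with $d\ge 1$, its image in $\mathrm{gr}\,V$ would be a nonzero element of degree $d$ in the $t_s$ annihilated by all of them. This contradicts Lemma \ref{tri}. So $f\in N$.

Next fix $i$ and let $r\ge h_i$. The operator $W^i_r$ annihilates $K$ and maps $N^d$ to $N^{d-1}$. The induced operator on $\mathrm{gr}\,N=\C[y^j_s]\otimes K$ is
$$\sum_{s\ge h_i}[W^i_r,W^i_{-s}]\,\frac{\p}{\p y^i_s},$$
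where the commutator acts on the factor $K$ by (\ref{WWmodes}). The elements $z^j$ in that formula are central and have positive weight. By Lemma \ref{central}, the commutator is therefore zero for $s<r$, and for $s=r$ it is the scalar
$$(2h_i-1)!\binom{r+h_i-1}{2h_i-1}\ne 0.$$
By Lemma \ref{tri}, the leading term of $f$ in $\mathrm{gr}\,N$ involves none of the variables $y^i_s$. As $i$ is arbitrary, $f\in K$.

In Case I, Lemma \ref{sing} now gives $f\in Z$. In Case II we have $K=Z$.

It remains to use the operators $T_r$ on $Z$. In Case I, $Z$ is the polynomial algebra in the variables $u_{-s}$ with $s\ge 2$. By (\ref{uT}), for $r\ge 2$ the operator $T_r$ acts on it as
$$\sum_{s\ge 2}\Bigl((r+s)u_{r-s}+\tfrac12(r^3-r)\delta_{r,s}\Bigr)\frac{\p}{\p u_{-s}}.$$
In Case II, $Z$ is the polynomial algebra in the variables $v_{-s}$ with $s\ge 1$, and for $r\ge 1$ the operator $T_r$ acts on it as
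$$\sum_{s\ge 1}\Bigl(s\,v_{r-s}+\tfrac12(r^2+r)\delta_{r,s}\Bigr)\frac{\p}{\p v_{-s}}.$$
In both cases Lemmas \ref{central} and \ref{tri} apply and give $f\in\C\one$.

A nonzero ideal of $V$ is stable under $T_0$, hence graded. A nonzero element of least weight in it satisfies the assumption made on $f$. So the ideal contains $\one$.
\end{proof}

\section{The main theorem}

We now compare the types found in Proposition \ref{free} with those of Drinfeld-Sokolov data. The Lie algebras below are not assumed to be reductive.

\begin{prop}\label{lie}
Let $m\ge 1$ and let $3\le h_1<\cdots<h_m$ be integers. Suppose that a Drinfeld-Sokolov datum with $\g$ purely even has type $(1,\dots,1,2,h_1,\dots,h_m)$, with any number of entries $1$. Then $(2,h_1,\dots,h_m)$ is the type of a datum whose Lie algebra is simple of rank at most $m+1$. For each $m$, only finitely many sequences $(h_1,\dots,h_m)$ have this property. For $m=1$, it implies $h_1\in\{3,4,6\}$.
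\end{prop}

\begin{proof}
Let $\mathfrak{s}$ be the image of $\sll$ in $\g$. It is nonzero because $\g$ has nontrivial summands. Write $\g=\mathfrak{c}\oplus\g'$, where $\mathfrak{c}$ is the centralizer of $\mathfrak{s}$ and
$$\g'=\mathfrak{s}\oplus M_1\oplus\cdots\oplus M_m,\qquad \dim M_i=2h_i-1,$$
is the sum of the nontrivial irreducible summands. These summands are pairwise non-isomorphic and self-dual. So they are orthogonal to each other and to $\mathfrak{c}$, and the form is nondegenerate on each of them.

By Schur's lemma, an element of $\mathfrak{c}$ acts on each of these summands by a scalar. It acts by a skew-symmetric operator, so the scalar is zero. Thus $[\mathfrak{c},\g']=0$. By invariance of the form, $[\g',\g']$ is orthogonal to $\mathfrak{c}$. Hence $\g'$ is a subalgebra.

Let $\mathfrak{a}$ be a nonzero ideal of $\g'$. It is an $\mathfrak{s}$-submodule, hence a sum of some of the summands above. Let $M$ be one of them. Since $[\mathfrak{s},M]=M$, we have
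$$(\mathfrak{s}\,|\,[M,M])=([\mathfrak{s},M]\,|\,M)\ne 0.$$
So $\mathfrak{a}$ is not orthogonal to $\mathfrak{s}$, and therefore contains $\mathfrak{s}$. Then $\mathfrak{a}\supset[\mathfrak{s},\g']=\g'$. Thus $\g'$ is simple.

The centralizer in $\g'$ of a nonzero nilpotent element of $\mathfrak{s}$ has dimension $m+1$, the number of summands. So the rank of $\g'$ is at most $m+1$. There are finitely many simple Lie algebras of rank at most $m+1$. Since $\dim\g'=3+\sum_i(2h_i-1)$, this leaves finitely many sequences. For $m=1$, the dimension $2h_1+2$ must be $8$, $10$ or $14$.
\end{proof}

By a \emph{free field algebra} we mean a finite tensor product, possibly empty, of free fermions, $bc$-systems and $\beta\gamma$-systems, with any of their standard conformal gradings. Heisenberg algebras and symplectic fermions need not be listed, because they are reductions of abelian Lie superalgebras.

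\begin{thm}\label{main}
Let $c\in\C$ and let $h_1,\dots,h_m\ge 2$ be integers.
\begin{enumerate}
\item The algebra $V^{\rm I}_c(h_1,\dots,h_m)$ is a simple self-contragredient vertex operator algebra of CFT type and of central charge $c$. It is freely generated of type $(1,1,1,2,h_1,\dots,h_m)$ by the conformal vector and primary vectors.

\item The algebra $V^{\rm II}_c(h_1,\dots,h_m)$ is a simple vertex operator algebra of CFT type and of central charge $c$. It is freely generated of type $(1,2,h_1,\dots,h_m)$.

\item For each $m\ge 1$ and all but finitely many sequences $3\le h_1<\cdots<h_m$, neither algebra has the graded dimension of a tensor product of a Drinfeld-Sokolov reduction and a free field algebra. For $m=1$, this is the case whenever $h_1=5$ or $h_1\ge 7$.
\end{enumerate}
\end{thm}

\begin{proof}
Except for self-contragredience, Parts 1 and 2 follow from Propositions \ref{ope}, \ref{free} and \ref{simple}. In Case I we have $V_0=\C\one$ and $T_1V_1=0$. By \cite{L}, the space of invariant bilinear forms on $V$ is dual to $V_0/T_1V_1$, so there is a nonzero one. It is nondegenerate because $V$ is simple.

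For Part 3, let $V$ be either algebra, and suppose that $V$ has the graded dimension of $\mathcal{W}\otimes\mathcal{F}$, where $\mathcal{W}$ is a reduction and $\mathcal{F}$ is a free field algebra. If $\mathcal{F}\ne\C\one$, it has a generator that is odd or has weight at most $\frac12$. But $V$ is even, and its homogeneous vectors outside $\C\one$ have weight at least $1$. So $\mathcal{F}=\C\one$. Likewise, the generators of $\mathcal{W}$ are even and have integral weights, so the Lie superalgebra of the datum is purely even. By (\ref{char}), the type of the datum is the type of $V$. Now apply Proposition \ref{lie}.
\end{proof}

Consider a family of graded vertex superalgebras over an irreducible variety, whose even and odd weight spaces are vector bundles of finite rank. We call each member of the family a \emph{limit} of its general members. All members have the same graded dimension, so we obtain:

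\begin{cor}\label{limit}
Let $h=5$ or $h\ge 7$, and let $c\in\C$. The simple freely generated vertex operator algebras $V^{\rm I}_c(h)$ and $V^{\rm II}_c(h)$ are neither Drinfeld-Sokolov reductions nor limits of such reductions. This remains true if the reductions are tensored with free field algebras. \qed
\end{cor}

\begin{rema}
For $V^{\rm I}_c(h)$, nothing changes if the grading of a reduction may be shifted by the zero mode of a current $J$ of weight one, as happens for good gradings other than the Dynkin grading. Indeed, since $\sll$ is a rigid Lie algebra, the general member of a family containing $V^{\rm I}_c(h)$ has weight one Lie algebra $\sll$. Suppose that this member is a shifted reduction. Then $J$ is a semisimple element of this $\sll$, and $J_0$ has real eigenvalues. If $J\ne 0$, one of the two root vectors has weight less than $1$ for the unshifted grading. This is impossible, because the generators of a reduction have weight at least $1$.
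\end{rema}

\begin{rema}
Sections 4 and 5 also apply when $B$ is the algebra $W(2,2)$ of \cite{ZD} and $K=\C[u,\p u,\dots]$, with $u$ a generator satisfying (\ref{Lu}). The resulting algebra has type $(2,2,h_1,\dots,h_m)$. This is the type of a Drinfeld-Sokolov datum, namely the double extension $\sll\ltimes(M\oplus\sll^*)$ in the sense of \cite{MR}, where $M$ is the sum of the irreducible $\sll$-modules of dimensions $2h_i-1$. In Cases I and II the projective connection $u$ is composite, and the summand $\sll^*$ that it would contribute is missing. This is why no Lie algebra as in \cite{BW} accounts for the algebras of Corollary \ref{limit}, although they exist and are simple for every central charge.
\end{rema}

\end{document}
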